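\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Optimal bounds and frieze subrings for non-commutative frieze patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen bounded the quiddity entries of non-commutative friezes over normed division rings and computed the frieze subrings of definite Lipschitz quaternion rings. We show that every frieze over a normed division ring is dominated, entry by entry, by a geometric mean of positive friezes attached to triangulations. This leads to optimal bounds for all entries and for the sum of the norms of the quiddity entries. We then determine the frieze subring, and the set of all quiddity entries, for every subring of a division ring that is algebraic over $\Q$. Up to isomorphism, exactly ten maximal orders in definite rational quaternion algebras have a non-commutative frieze subring. Finally, the number of friezes over a definite order has a finite exponential growth rate, which equals $4$ if and only if all these friezes have entries in $\Z$.
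\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Conway and Coxeter \cite{CC73}, the frieze patterns of positive integers of height $n$ correspond to the triangulations of an $(n+3)$-gon. Much about them can be read off from this correspondence. Their number is a Catalan number, and their quiddity entries add up to $3(n+1)$. Cheah and de Saint Germain \cite{CS24} showed that the largest possible entry is the Fibonacci number $F_{n+2}$; for other Dynkin types see \cite{Zhang,Sprung}. Over other rings a frieze need not come from a triangulation, and less is known. Bounds for the quiddity entries of complex friezes were given in \cite{CH19,CHJ20,FKST}, and friezes over rings of algebraic numbers were studied in \cite{CHP24}.

Non-commutative friezes go back to Berenstein and Retakh \cite{BR18} and were developed in \cite{CHJ24}. Our starting point is the recent paper \cite{CHJ26} of Cuntz, Holm and J{\o}rgensen, which has two main results. The first concerns a frieze of height $n$ over a normed division ring whose entries have norm at least $M$ and whose boundary entries have norm at most $P$. By \cite[Theorem 4.1]{CHJ26}, each quiddity entry has norm at most $P^2(M+nP)/M^2$. The second, \cite[Theorem 6.6]{CHJ26}, computes the frieze subring of the Lipschitz ring $(a,b)_{\Z}$ for $a,b<0$. In this paper we strengthen both results.

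For the first, we show in Theorem \ref{thm:dom} that triangulations still control the size of all entries. In the basic case, where the boundary entries are $1$ and all entries have norm at least $1$, there are weights $p_T\ge0$ with sum $1$ such that
$$\nm{c_{r,s}}\le\prod_T\,(c^T_{r,s})^{p_T}\qquad\text{for all }r,s.$$
Here $c^T$ is the Conway--Coxeter frieze of the triangulation $T$. The general version yields the following bounds under exactly the hypotheses of \cite[Theorem 4.1]{CHJ26}.
\medskip

\noindent{\bf Theorem \ref{thm:bounds}.}
{\em Let $(c_{r,s})$ be a frieze of height $n\ge1$ over a normed division ring. Suppose that all entries have norm at least $M>0$ and all boundary entries have norm at most $P$. Put $x=P/M$, $u_0=u_1=x$ and $u_{k+1}=xu_k+u_{k-1}$. Then
\begin{enumerate}
\item[(a)] every quiddity entry has norm at most $M\bigl(2x^2+(n-1)x^3\bigr)$,
\item[(b)] $\sum_{r}\nm{c_{r-1,r+1}}\le M\bigl(4x^2+2+(n-1)(x^3+2x)\bigr)$,
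\item[(c)] every entry has norm at most $P(u_n+u_{n-1})$.
\end{enumerate}
Each bound is attained for all $n\ge 1$ and all $P\ge M>0$.}
\medskip

Part (a) is only a small refinement of the argument in \cite{CHJ26}; the substance is in (b) and (c). The bound in (b) for the sum of all $n+3$ norms is at most three times the earlier bound for a single one. For $M=P=1$ the bounds in (b) and (c) are $3(n+1)$ and $F_{n+2}$, just as for positive integers.

We turn to the second result. Call a frieze {\em normalised} if its boundary entries are $1$. The {\em frieze subring} $R^\circ$ of a ring $R$ is generated by the entries of all normalised friezes over $R$. Besides the definite Lipschitz rings, it was known for the rings of integers of imaginary quadratic fields \cite{CHP24}.
\medskip

\noindent{\bf Theorem \ref{thm:subring}.}
{\em Let $R$ be a subring of a division ring of characteristic $0$ which is algebraic over $\Q$.
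\begin{enumerate}
\item[(a)] If $R$ has infinitely many units, then every non-zero element of $R$ is a quiddity entry of a normalised frieze of height $3$ over $R$. In particular $R^\circ=R$.
\item[(b)] Otherwise $R$ is a discrete subring of Hamilton's quaternions. The quiddity entries of normalised friezes over $R$ are precisely the non-zero sums of elements of $R$ of norm less than $2$, and $R^\circ$ is the ring generated by the elements of norm less than $2$.
\end{enumerate}}
\medskip

As a consequence, $R^\circ=R$ for every order in an indefinite rational quaternion algebra (Corollary \ref{cor:indef}). In the definite case we obtain a quaternionic counterpart of the five exceptional imaginary quadratic fields in \cite{CHP24}. Up to isomorphism, exactly ten maximal orders have a non-commutative frieze subring, one for each prime discriminant $p\le29$ (Theorem \ref{thm:ten}).

The bound of \cite{CHJ26} shows that a discrete subring of the quaternions has at most $\exp(O(n\log n))$ normalised friezes of height $n$. Our last result gives the true order of growth.
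\medskip

\noindent{\bf Theorem \ref{thm:growth}.}
{\em Let $R$ be a discrete subring of Hamilton's quaternions, and let $f(m)$ be the number of normalised friezes over $R$ on an $m$-gon. Then $\kappa(R)=\lim_{m\to\infty}f(m)^{1/m}$ exists and is finite. We have $\kappa(R)=4$ if $R^\circ=\Z$, and $\kappa(R)>4$ otherwise.}
\medskip

We do not determine $\kappa(R)$ when $R^\circ\ne\Z$, and the problem of listing all friezes in these cases remains open.

\section{Non-commutative friezes and their paths}

Throughout, $D$ is a division ring. It is {\em normed} if it carries a multiplicative function $\nm{\cdot}:D\to\R_{\ge0}$ which vanishes only at $0$ and satisfies the triangle inequality. Hamilton's quaternions $\HH$ always carry the Euclidean norm. The vertices of an $m$-gon are numbered $0,\ldots,m-1$ and read modulo $m$.

\begin{Definition}
A {\em frieze} $\cC$ on an $m$-gon, $m\ge3$, assigns an invertible element $c_{r,s}\in D$ to each ordered pair of distinct vertices, such that
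\begin{align}
c_{r,s}c_{t,s}^{-1}c_{t,r}&=c_{r,t}c_{s,t}^{-1}c_{s,r}&&\text{for distinct $r,s,t$,}\label{eq:tri}\\
c_{t,r}&=c_{t,u}c_{s,u}^{-1}c_{s,r}+c_{t,s}c_{u,s}^{-1}c_{u,r}&&\text{if $\{r,t\}$ crosses $\{s,u\}$.}\label{eq:ex}
\end{align}
Its {\em height} is $m-3$. The $c_{r,r\pm1}$ are its {\em boundary entries}, and the $c_{r,r\pm2}$ are its {\em quiddity entries}. It is a frieze {\em over} a subset $R\subseteq D$ if all entries lie in $R$.
\end{Definition}

By \cite[Theorem 7.1]{CHJ24}, this agrees with the definition by local relations used in \cite{CHJ26}. We record two consequences of the relations.

Put $z_1=0$ and $z_s=c_{1,0}^{-1}c_{1,s}c_{0,s}^{-1}$ for $2\le s\le m-1$. We call $(z_1,\ldots,z_{m-1})$ the {\em path} of $\cC$. The relation \eqref{eq:ex} for the diagonals $\{1,t\}$ and $\{0,s\}$ gives
\begin{equation}\label{eq:diff}
z_t-z_s=c_{s,0}^{-1}c_{s,t}c_{0,t}^{-1}\qquad(1\le s<t\le m-1),
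\end{equation}
the case $s=1$ being the definition.

If $D$ is normed, then by \eqref{eq:tri} the product of the ratios $\nm{c_{r,s}}/\nm{c_{s,r}}$ around any triangle is $1$. Hence there are numbers $\omega_r>0$, unique up to a common factor, with
\begin{equation}\label{eq:omega}
\nm{c_{r,s}}/\nm{c_{s,r}}=\omega_r/\omega_s .
\end{equation}
For a normalised frieze all $\omega_r$ are equal.

In the rest of this section friezes are normalised. Let $q_r=c_{r-1,r+1}$, and let $\mu(q)=\left(\begin{smallmatrix}0&-1\\1&q\end{smallmatrix}\right)$. The {\em quiddity sequence} $(q_0,\ldots,q_{m-1})$ satisfies
\begin{equation}\label{eq:mu}
\mu(q_0)\cdots\mu(q_{m-1})=-I,
\end{equation}
and it determines the frieze through $c_{r,r}=0$, $c_{r,r+1}=1$ and $c_{r,s+1}=c_{r,s}q_s-c_{r,s-1}$. Conversely, a sequence satisfying \eqref{eq:mu} is the quiddity sequence of a normalised frieze provided that this recursion gives $c_{r,s}\ne0$ for $r<s<r+m$. See \cite[Corollary 6.8]{CHJ24} and \cite[Lemma 6.2]{CHJ26}.

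Given any $m$-periodic sequence $(q_s)$, define columns in the right vector space $D^2$ by
$$v_0=\tbinom{-1}{0},\qquad v_1=\tbinom01,\qquad v_{s+1}=v_sq_s-v_{s-1}.$$
Then \eqref{eq:mu} says that $v_m=-v_0$ and $v_{m+1}=-v_1$. Induction gives $v_s=v_{r+1}c_{r,s}-v_rc_{r+1,s}$ for $s>r$. So the non-vanishing condition says that the lines $v_0D,\ldots,v_{m-1}D$ are distinct. In that case $v_s=\binom{c_{1,s}}{c_{0,s}}$ spans the same line as $\binom{z_s}{1}$, and the path runs from $z_1=0$ to $z_{m-1}=q_0$. This is the description of friezes by closed paths in a Farey graph, as in \cite{FKST,SSZ}.

\begin{Lemma}\label{lem:paths}
Let $\cC$ and $\cC'$ be normalised friezes over a subring $R\subseteq D$, on an $m$-gon and an $m'$-gon.
\begin{enumerate}
\item[(a)] We have $q_1=z_2^{-1}$. The rotated frieze, in which vertex $r$ is renamed $r-1$, has the path $(q_1-z_2^{-1},\ldots,q_1-z_{m-1}^{-1},q_1)$. In particular, $\cC$ is determined by its path.
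\item[(b)] If $(z_1,\ldots,z_{m-1},q_0+z_2',\ldots,q_0+z'_{m'-1})$ has no repeated term, then it is the path of a normalised frieze $\cC\oplus\cC'$ over $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $v_2=\binom{1}{q_1}$. The matrix $\left(\begin{smallmatrix}q_1&-1\\1&0\end{smallmatrix}\right)$ maps $(v_1,v_2)$ to $(v_0,v_1)$, so it maps $v_1,v_2,\ldots$ to the vectors of the rotated frieze. This gives the new path. Repeated rotation recovers every $q_r$ from the path.

(b) Consider the sequence
$$(q_0+q_0',\,q_1,\ldots,q_{m-2},\,q_{m-1}+q_1',\,q_2',\ldots,q'_{m'-1})$$
and let $U=\left(\begin{smallmatrix}1&q_0\\0&1\end{smallmatrix}\right)$. Since $Uv_1'=v_{m-1}$ and $Uv_0'=-v_m$, we have $v_{m-1}(q_{m-1}+q_1')-v_{m-2}=Uv_2'$. The vectors of the new sequence are therefore $v_0,\ldots,v_{m-1},Uv_2',\ldots,Uv'_{m'-1}$, followed by $Uv'_{m'}=-v_0$ and $-v_0(q_0+q_0')-Uv'_{m'-1}=-v_1$. So \eqref{eq:mu} holds, and the lines are distinct by assumption.
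\end{proof}

\section{Domination by friezes of triangulations}

A {\em Ptolemy array} is a frieze $y$ with positive real entries and $y_{r,s}=y_{s,r}$. For such an array \eqref{eq:ex} is the Ptolemy relation. It is classical that arbitrary positive values on the boundary edges and on the diagonals of a triangulation $T$ extend uniquely to a Ptolemy array; see \cite{Penner,CHJ20}.

Let $\cC$ be a frieze over a normed division ring, and suppose that all entries, including the boundary entries, have norm at least $M>0$. With $\omega_r$ as in \eqref{eq:omega}, put
$$\lambda_{r,s}=\nm{c_{r,s}}\sqrt{\omega_s/\omega_r},\qquad M_{r,s}=M\sqrt{\max(\omega_r/\omega_s,\ \omega_s/\omega_r)}.$$
Both are symmetric in $r$ and $s$, and $\lambda_{r,s}\ge M_{r,s}$.

\begin{Definition}\label{def:eT}
For a triangulation $T$, let $y^T$ be the Ptolemy array with the values $\lambda_{r,s}$ on the boundary and $M_{r,s}$ on $T$. Put $e^T_{r,s}=y^T_{r,s}\sqrt{\omega_r/\omega_s}$.
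\end{Definition}

Thus $e^T$ is a frieze with positive real entries. Its boundary entries are the norms of those of $\cC$, and $e^T_{r,s}=M\max(1,\omega_r/\omega_s)$ for $\{r,s\}\in T$. If $\cC$ is normalised and $M=1$, then $e^T$ is the Conway--Coxeter frieze of $T$.

\begin{Theorem}\label{thm:dom}
There are numbers $p_T\ge0$, indexed by the triangulations and with sum $1$, such that
$$\nm{c_{r,s}}\le\prod_T(e^T_{r,s})^{p_T}\qquad\text{for all }r\ne s.$$
\end{Theorem}

The set $Y$ in the following proof is a weighted version of the superunitary region of Gunawan and Muller \cite{GM22}, who showed that this region is a topological associahedron.

\begin{proof}
Let $Y$ be the set of Ptolemy arrays $y$ which agree with $\lambda$ on the boundary and satisfy $y_{r,s}\ge M_{r,s}$ everywhere.
\smallskip

\noindent{\em Step 1: There is $y\in Y$ with $\lambda\le y$.}
Taking norms in \eqref{eq:ex} gives
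\begin{equation}\label{eq:ptol}
\lambda_{r,t}\le(\lambda_{r,s}\lambda_{t,u}+\lambda_{r,u}\lambda_{s,t})/\lambda_{s,u}
\end{equation}
whenever $\{r,t\}$ crosses $\{s,u\}$. Choose any triangulation $T$, and let $y$ agree with $\lambda$ on $T$ and on the boundary. For a diagonal $\{r,t\}\notin T$, let $\{s,u\}$ be the first diagonal of $T$ met on the way from $r$ to $t$. Each of the four pairs in the numerator of \eqref{eq:ptol} crosses fewer diagonals of $T$ than $\{r,t\}$ does. Moreover $\lambda_{s,u}=y_{s,u}$, and $y$ satisfies \eqref{eq:ptol} with equality. Induction gives $\lambda\le y$, and hence $y\in Y$.

The same induction shows that every entry of a Ptolemy array is a Laurent polynomial with non-negative coefficients in the values on $T$ and on the boundary.
\smallskip

\noindent{\em Step 2: Tight diagonals do not cross.}
Call a diagonal {\em tight} for $y\in Y$ if $y_{r,s}=M_{r,s}$. For real numbers $h_r,h_s,h_t,h_u$ we have
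$$|h_r-h_t|+|h_s-h_u|\le\max\bigl(|h_r-h_s|+|h_t-h_u|,\ |h_r-h_u|+|h_s-h_t|\bigr).$$
Indeed, the left side is a signed sum of the four numbers, in which $h_r$ has the opposite sign to $h_s$ or to $h_u$; group the terms accordingly. Apply this to $h_r=\frac12\log\omega_r$. For crossing diagonals we get
$$y_{r,t}y_{s,u}\ge M_{r,s}M_{t,u}+M_{r,u}M_{s,t}>M_{r,t}M_{s,u},$$
so they are not both tight.
\smallskip

\noindent{\em Step 3: Each $y\in Y$ satisfies $y\le\prod_T(y^T)^{p_T}$ for suitable weights $p_T$.}
We use downward induction on the number of tight diagonals. If they form a triangulation $T$, then $y=y^T$. Otherwise extend them to a triangulation $T$ and choose a diagonal $d\in T$ which is not tight. Let $y(\tau)$ be the Ptolemy array obtained by multiplying the value on $d$ by $\exp(\tau)$, keeping the other values on $T$ and on the boundary.

The set of $\tau\in\R$ with $y(\tau)\in Y$ is closed. It contains a neighbourhood of $0$, because the values on the tight diagonals do not change. It is bounded, because the value on $d$ tends to $0$ as $\tau\to-\infty$, and the value on the flip of $d$ tends to $0$ as $\tau\to\infty$. Let $[\tau_-,\tau_+]$ be its component containing $0$. Each of $y(\tau_\pm)$ has all the tight diagonals of $y$ and at least one more, since otherwise the interval could be enlarged.

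By Step 1, each $y_{r,s}(\tau)$ is a positive combination of exponentials in $\tau$, so its logarithm is convex. Writing $0=p\tau_-+(1-p)\tau_+$, we obtain
$$y_{r,s}\le y_{r,s}(\tau_-)^p\,y_{r,s}(\tau_+)^{1-p}\qquad\text{for all }r\ne s.$$
Now apply the induction hypothesis to $y(\tau_-)$ and $y(\tau_+)$.
\smallskip

The theorem follows from Steps 1 and 3 on multiplying by $\sqrt{\omega_r/\omega_s}$.
\end{proof}

\section{Optimal bounds over normed division rings}

\begin{Theorem}\label{thm:bounds}
Let $(c_{r,s})$ be a frieze of height $n\ge1$ over a normed division ring. Suppose that all entries have norm at least $M>0$ and all boundary entries have norm at most $P$. Put $x=P/M$, $u_0=u_1=x$ and $u_{k+1}=xu_k+u_{k-1}$. Then
\begin{enumerate}
\item[(a)] every quiddity entry has norm at most $M\bigl(2x^2+(n-1)x^3\bigr)$,
\item[(b)] $\sum_{r}\nm{c_{r-1,r+1}}\le M\bigl(4x^2+2+(n-1)(x^3+2x)\bigr)$,
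\item[(c)] every entry has norm at most $P(u_n+u_{n-1})$.
\end{enumerate}
Each bound is attained for all $n\ge1$ and all $P\ge M>0$.
\end{Theorem}

\begin{proof}
(a) By rotating or reflecting the polygon we may restrict attention to $c_{1,n+2}$. Summing \eqref{eq:diff} gives the telescoping formula of \cite{CHJ26},
$$c_{1,n+2}=\sum_{i=1}^{n+1}c_{1,0}\,c_{i,0}^{-1}c_{i,i+1}c_{0,i+1}^{-1}\,c_{0,n+2}.$$
Two factors cancel in the first term and in the last term, so these have norm at most $P^2/M$. The other $n-1$ terms have norm at most $P^3/M^2$.
\smallskip

By Theorem \ref{thm:dom} and the inequality of arithmetic and geometric means, it suffices to prove (b) and (c) for the friezes $e^T$. Fix $T$ and put $e=e^T/M$. The boundary entries of $e$ lie in $[1,x]$, and
$$e_{r,s}/e_{s,r}=\omega_r/\omega_s\ \text{ for all }r\ne s,\qquad e_{r,s}=\max(1,\omega_r/\omega_s)\ \text{ for }\{r,s\}\in T.$$
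We use three observations.
\begin{enumerate}
\item[(i)] Let $\{r,s\}$ be a boundary edge or a diagonal of $T$, and let $r$ and $s$ be joined by an arc of $\ell$ boundary edges. Then $1\le e_{r,s}\le x^\ell$, because $\omega$ changes by a factor of at most $x$ along each boundary edge.
\item[(ii)] Let $\{a,a',b\}$ be a triangle of $T$ with $\{a,b\},\{a',b\}\in T$, and suppose that $e_{a,a'}\le X$. Put $\sigma=\max(1,e_{b,a'}/e_{b,a})$ and $\tau=\max(1,e_{a,b}/e_{a',b})$. Then
$$\sigma\le e_{b,a'},\qquad\tau\le e_{a,b},\qquad\sigma\tau\le X.$$
The first two inequalities follow from (i). If $\omega_{a'}\ge\omega_a$, then $\sigma=\tau=1$. Otherwise both quotients are at least $1$, and $\sigma\tau=\omega_a/\omega_{a'}=e_{a,a'}/e_{a',a}\le X$.
\item[(iii)] If three numbers are at least $1$ and have product $X$, then any two have sum at most $X+1$, and all three have sum at most $X+2$.
\end{enumerate}
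\smallskip

(b) Put $\theta_r(s,t)=e_{s,t}/(e_{s,r}e_{r,t})$. This is symmetric in $s$ and $t$; up to scaling it is an $h$-length in the sense of \cite{Penner}. Applying \eqref{eq:diff} to $e$, with $r$ in the role of the vertex $0$, gives
$$e_{r-1,r+1}=\sum_{\{r,s,t\}}e_{r-1,r}\,e_{r,r+1}\,\theta_r(s,t),$$
where the sum runs over the triangles of $T$ at $r$. We sum over $r$ and estimate the total contribution of the three corners of each triangle.

If the triangle has no boundary edge, then $e_{s,t}\le e_{s,r}e_{r,t}$ at each corner. So it contributes at most $3x^2$.

Suppose that the triangle is $\{r,r+1,t\}$ and has exactly one boundary edge. Use (ii) with $(a,a',b)=(r,r+1,t)$ and $X=x$. The corners $r$ and $r+1$ contribute
$$e_{r-1,r}\frac{e_{t,r+1}}{e_{t,r}}\le x\sigma\qquad\text{and}\qquad e_{r+1,r+2}\frac{e_{r,t}}{e_{r+1,t}}\le x\tau .$$
The corner $t$ contributes at most $x^2e_{r,r+1}/(e_{r,t}e_{t,r+1})\le x^3/(\sigma\tau)$. By (iii), applied to $\sigma$, $\tau$ and $x^2/(\sigma\tau)$, the total is at most $x^3+2x$.

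Suppose that the triangle is an ear $\{r-1,r,r+1\}$. Put $\xi=e_{r,r-1}$ and $\eta=e_{r+1,r}$, both in $[1,x]$. The corner $r$ contributes $e_{r-1,r+1}=\max(1,\omega_{r-1}/\omega_{r+1})\le x^2/(\xi\eta)$. The other two corners contribute
$$e_{r+1,r+2}\frac{\xi}{e_{r+1,r-1}}\le x\xi\qquad\text{and}\qquad e_{r-2,r-1}\frac{\eta}{e_{r+1,r-1}}\le x\eta .$$
The function $x^2/(\xi\eta)+x\xi+x\eta$ is convex in each variable. Its values at the corners of $[1,x]^2$ are $x^2+2x$ and $2x^2+1$, so the total is at most $2x^2+1$.

If $T$ has $k\ge2$ ears, then it has $k-2$ triangles without a boundary edge and $n+3-2k$ triangles with exactly one. Hence
$$\sum_re_{r-1,r+1}\le k(2x^2+1)+3(k-2)x^2+(n+3-2k)(x^3+2x).$$
The coefficient of $k$ is $-(x-1)^2(2x-1)\le0$, and $k=2$ gives the bound in (b).
\smallskip

(c) The sequence $(u_k)$ is non-decreasing, with $u_{k+1}\ge xu_k$ for $k\ge1$ and $u_k\ge x^k$. We must show that $e_{i,j}\le x(u_n+u_{n-1})$. If $\{i,j\}$ is a boundary edge or lies in $T$, then (i) gives $e_{i,j}\le x^{n+1}\le xu_n$.

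Otherwise consider the diagonals of $T$ crossed on the way from $i$ to $j$. For such a diagonal $\{a,b\}$, let $k\ge1$ be the number of vertices lying strictly on the same side as $i$, and put
$$\alpha=e_{i,a}/\sqrt{e_{b,a}},\qquad\beta=e_{i,b}/\sqrt{e_{a,b}}.$$
We claim that
\begin{equation}\label{eq:claim}
\alpha\le u_k,\qquad\beta\le u_k,\qquad\alpha+\beta\le u_k+u_{k-1}.
\end{equation}
Note that \eqref{eq:claim} implies, for all $p,p'\ge0$,
\begin{equation}\label{eq:major}
p\alpha+p'\beta\le\max(p,p')\,u_k+\min(p,p')\,u_{k-1}=(p+p')u_{k-1}+\max(p,p')(u_k-u_{k-1}).
\end{equation}

For the first diagonal, the sides $\{i,a\}$ and $\{i,b\}$ cut off $\ell_1\ge\ell_2$ boundary edges, in some order, and $k=\ell_1+\ell_2-1$. We have $x^{\ell_1}\le u_k$. We also have $x^{\ell_2}\le u_{k-1}$, because $\ell_2=1$ or $\ell_2\le k-1$. So \eqref{eq:claim} follows from (i).

Assume \eqref{eq:claim} for $\{a,b\}$. By symmetry, let the next diagonal be $\{a',b\}$, with corresponding numbers $k',\alpha',\beta'$. If $\{a,a'\}$ cuts off $\ell$ boundary edges, then $k'=k+\ell$, and (ii) applies with $X=x^\ell$. The exchange relation reads
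$$e_{i,a'}=e_{i,a}e_{b,a'}/e_{b,a}+e_{i,b}e_{a,a'}/e_{a,b}.$$
With $\rho=X/\sqrt{\sigma\tau}$ we obtain
$$\alpha'=\alpha\sqrt{\frac{e_{b,a'}}{e_{b,a}}}+\beta\frac{e_{a,a'}}{\sqrt{e_{a,b}e_{b,a'}}}\le\sqrt\sigma\,\alpha+\rho\beta,\qquad
\beta'=\beta\sqrt{\frac{e_{a,b}}{e_{a',b}}}\le\sqrt\tau\,\beta.$$
The numbers $\sqrt\sigma,\sqrt\tau,\rho$ are at least $1$ and have product $X$. So (iii) and \eqref{eq:major} give
$$\alpha',\beta'\le Xu_k+u_{k-1},\qquad\alpha'+\beta'\le(Xu_k+u_{k-1})+u_k.$$
Since $Xu_k+u_{k-1}\le x^{\ell-1}u_{k+1}\le u_{k'}$ and $u_k\le u_{k'-1}$, the claim follows by induction.

Finally let $\{a,b\}$ be the last diagonal. The sides $\{a,j\}$ and $\{b,j\}$ cut off $\ell_1\ge\ell_2$ boundary edges, in some order, and $n=k+\ell_1+\ell_2-2$. By the exchange relation, (i) and \eqref{eq:major},
$$e_{i,j}\le\alpha\,e_{b,j}+\beta\,e_{a,j}\le x^{\ell_1}u_k+x^{\ell_2}u_{k-1}.$$
Here $x^{\ell_1-1}u_k\le u_n$. Also $x^{\ell_2-1}u_{k-1}\le u_{n-1}$: this is clear for $\ell_2=1$, and otherwise $k+\ell_2-1\le n-1$. This proves (c).
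\smallskip

For sharpness, take the Ptolemy array with the value $P$ on the boundary and $M$ on a triangulation $T$. The induction in Step 1 of the proof of Theorem \ref{thm:dom} shows that all its entries are at least $M$. If $T$ is the fan at $0$, then equality holds in (a). If $T$ has exactly two ears, then equality holds in (b). If $T$ is a zigzag and $i,j$ are the tips of its ears, then $\{\alpha,\beta\}=\{u_k,u_{k-1}\}$ at the $k$-th diagonal, and equality holds in (c).
\end{proof}

The next statement applies, for example, to all normalised friezes over the Gaussian integers or the Hurwitz quaternions.

\begin{Corollary}\label{cor:unit}
Let $\cC$ be a normalised frieze of height $n\ge1$ whose entries have norm at least $1$. Then all entries have norm at most $F_{n+2}$, and $\sum_r\nm{q_r}\le3(n+1)$. Equality holds in the latter if and only if $(\nm{q_r})_r$ is the quiddity sequence of a Conway--Coxeter frieze.
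\end{Corollary}

\begin{proof}
The bounds are the case $M=P=1$ of Theorem \ref{thm:bounds}. The quiddity sequence $(q_r^T)$ of any Conway--Coxeter frieze has sum $3(n+1)$, and $\nm{q_r}\le\prod_T(q_r^T)^{p_T}\le\sum_Tp_Tq_r^T$. So equality forces $\nm{q_r}=q_r^T$ for all $r$ and all $T$ with $p_T>0$.
\end{proof}

\section{Frieze subrings in algebraic division rings}

Let $R$ be a discrete subring of $\HH$. Its elements have integral reduced trace $g+\bar g$ and integral reduced norm $\nm{g}^2$. So $R$ is closed under conjugation, and its units are its elements of norm $1$. We call $g\in R$ {\em short} if $0<\nm{g}<2$, that is, if $\nm{g}^2\in\{1,2,3\}$. Let $A(R)$ be the additive group generated by the short elements.

For a column $w=\binom pr\in R^2$ we put $\hgt(w)=\nm{r}$, and $z(w)=pr^{-1}$ if $r\ne0$. Neither changes if $w$ is multiplied by a unit from the right. The replacements in the next proof are a version of Cohn's reduction method for presentations of $\mathrm{GE}_2$ \cite{Cohn66,Cohn68}. That method was extended to quaternion orders in \cite[Proposition 3.1]{BJJKT}, which is the result used in \cite{CHJ26}. We give a direct argument that needs no presentation.

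\begin{Lemma}\label{lem:reduce}
Let $w_1,\ldots,w_k\in R^2$ be such that any two consecutive vectors form a basis of the right $R$-module $R^2$. Suppose that $\hgt(w_s)\ne0$ for all $s$ and that $\hgt(w_1)=\hgt(w_k)=1$. Then $z(w_k)-z(w_1)\in A(R)$.
\end{Lemma}

\begin{proof}
Let $H=\max_s\hgt(w_s)$. We use induction on the integer $H^2$ and, for fixed $H$, on the number of indices at which the maximum is attained. If $H=1$, we may rescale so that $w_s=\binom{p_s}{1}$. Then all $p_{s+1}-p_s$ are units, and we are done.

Let $H>1$, and let $i$ be the first index with $\hgt(w_i)=H$, so that $1<i<k$. Put $a=w_{i-1}$ and $b=w_{i+1}$. Both $(a,w_i)$ and $(w_i,b)$ are bases. After rescaling $b$ by a unit we therefore have
$$a+b=w_i\,q\qquad\text{for some }q\in R.$$
From $\hgt(a)<H$ and $\hgt(b)\le H$ we get $\nm{q}<2$. If $q=0$, then $b=-a$, and we delete $w_i$ and $b$. If $q$ is a unit, then $(a,b)$ is a basis, and we delete $w_i$. In both cases the induction hypothesis applies.

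In the remaining cases put $y=w_i-a\bar q$. Then $(a,y)$ is a basis.

If $\nm{q}^2=2$, we replace $w_i$ by $y$. We have $b=yq+a$, and the parallelogram law gives
$$2\hgt(y)^2=\hgt(b-a)^2=2\hgt(a)^2+2\hgt(b)^2-2H^2<2H^2.$$

If $\nm{q}^2=3$, we replace $w_i$ by the three vectors $y$, $y'=b-a$ and $y''=b\bar q-w_i$. We have
$$y'=yq+a,\qquad y''=y'\bar q-y,\qquad b=y''q-y'.$$
Using $\hgt(a+b)^2=3H^2$ we find
\begin{align*}
3\hgt(y)^2&=\hgt(b-2a)^2=6\hgt(a)^2+3\hgt(b)^2-6H^2<3H^2,\\
\hgt(y')^2&=2\hgt(a)^2+2\hgt(b)^2-3H^2<H^2,\\
3\hgt(y'')^2&=\hgt(2b-a)^2=3\hgt(a)^2+6\hgt(b)^2-6H^2<3H^2.
\end{align*}

In both cases each inserted vector $w$ has $\hgt(w)<H$, and its neighbours satisfy $w_+=wq'\pm w_-$ with $q'\in\{q,\bar q\}$. In particular, consecutive vectors still form bases. It may happen that $\hgt(w)=0$. Then the first coordinate $u$ of $w$ and the second coordinate $r$ of $w_-$ are units. So $\hgt(w_\pm)=1$, and
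$$z(w_+)-z(w_-)=\pm uq'r^{-1}$$
is short. Remove all such $w$. The sequence falls into pieces to which the induction hypothesis applies, and adding up the differences proves the lemma.
\end{proof}

\begin{Proposition}\label{prop:def}
For a discrete subring $R\subseteq\HH$, the set of quiddity entries of normalised friezes over $R$ is $A(R)\setminus\{0\}$.
\end{Proposition}

\begin{proof}
Given such a frieze, apply Lemma \ref{lem:reduce} to $v_1,\ldots,v_{m-1}$. This gives $q_0\in A(R)$, and by rotation all $q_r$ lie in $A(R)$.

For the converse, we attach to each short element $g$ a frieze $\mathcal B_g$ over $R$:
$$\begin{array}{c|c|c}
\nm{g}^2&\text{quiddity sequence}&\text{path}\\\hline
1\text{ or }2&(g,2g^{-1},g,2g^{-1})&(0,\ g/2,\ g)\\
3&(g,\bar g,g,\bar g,g,\bar g)&(0,\ g/3,\ g/2,\ 2g/3,\ g)
\end{array}$$
These are commutative friezes of the kind found in \cite[Example 3.8]{CHJ26}. The matrix $\mu(q_0)\mu(q_1)$ has determinant $1$ and trace $0$ or $1$ respectively, which gives \eqref{eq:mu}. The paths are read off from the recursion for the $v_s$. Note that the path of $\mathcal B_g$ runs along the segment from $0$ to $g$.

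Let $0\ne q\in A(R)$, and write $q=g_1+\cdots+g_k$ with short $g_i$ and minimal $k$. We claim that the $g_i$ can be ordered so that the broken line through the partial sums does not meet itself. The only short elements on the line $\R g_1$ are $\pm g_1$. So if all $g_i$ lie on this line, they are equal by minimality, and the claim holds.

Otherwise choose a linear map $\HH\to\R^2$ under which $-q,g_1,\ldots,g_k$ have non-zero images spanning $\R^2$. These images add up to zero. Arranged by argument, starting with the image of $-q$, they are the consecutive edges of a convex polygon with non-empty interior. This proves the claim.

By Lemma \ref{lem:paths}(b), $\mathcal B_{g_1}\oplus\cdots\oplus\mathcal B_{g_k}$ is now a frieze over $R$. Its path ends at $q$, so $q_0=q$.
\end{proof}

\begin{Proposition}\label{prop:indef}
Let $D$ have characteristic $0$ and be algebraic over $\Q$. Let $R\subseteq D$ be a subring containing a unit $\varepsilon$ of infinite order. Then every non-zero $q\in R$ is a quiddity entry of a normalised frieze of height $3$ over $R$.
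\end{Proposition}

\begin{proof}
Since $q$ is algebraic, $Nq^{-1}\in\Z[q]$ for some integer $N\ge1$. The ring $S=\Z[\varepsilon,\varepsilon^{-1}]$ is a torsion-free abelian group of finite rank, so $S/NS$ is finite. Hence $\varepsilon^k\in1+NS$ for some $k\ge1$. Doubling $k$ if necessary, we may assume that $\varepsilon^k\ne2$. Put
$$u=-\varepsilon^k,\qquad p=q^{-1}(1+u)\in R\setminus\{0\},\qquad w=q^{-1}uq.$$
Then $u=qp-1$, $w=pq-1$, $uq=qw$ and $pu=wp$. Consider the sequence
$$(q,\ p,\ 2u^{-1}q,\ p,\ q,\ 2pu^{-1})$$
of non-zero elements of $R$. The products of its first three and of its last three $\mu$-matrices are
$$\begin{pmatrix}-p&-1-2w^{-1}\\u&q\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-q&-1-2u^{-1}\\w&p\end{pmatrix}.$$
By the four identities above, the product of these two matrices is $-I$. Each element $c_{r,r+3}=q_{r+1}q_{r+2}-1$ is one of $u$, $w$, $1+2u^{-1}$ and $1+2w^{-1}$, and these are non-zero because $u\ne-2$. Any two vertices of a hexagon have distance at most $3$, so the six lines $v_rD$ are distinct.
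\end{proof}

\begin{Theorem}\label{thm:subring}
Let $R$ be a subring of a division ring of characteristic $0$ which is algebraic over $\Q$.
\begin{enumerate}
\item[(a)] If $R$ has infinitely many units, then every non-zero element of $R$ is a quiddity entry of a normalised frieze of height $3$ over $R$. In particular $R^\circ=R$.
\item[(b)] Otherwise $R$ is a discrete subring of $\HH$. The quiddity entries of normalised friezes over $R$ are precisely the non-zero elements of $A(R)$, and $R^\circ$ is the ring generated by the short elements.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $R$ has a unit of infinite order, then it has infinitely many units, and Proposition \ref{prop:indef} applies. Suppose that it has no such unit. For $g\in R$, the ring $\Z[g]$ then has finitely many units, since a number field contains only finitely many roots of unity. By \cite[Theorem 2.1]{CHP24}, a ring of algebraic numbers with finitely many units is $\Z$ or an imaginary quadratic order.

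So every element of the division algebra $\Q R$ has degree at most $2$. Such an algebra is $\Q$, a quadratic field or a quaternion algebra over $\Q$ \cite[Theorem 3.5.1]{Voight}. As it has no real quadratic subfield, it embeds into $\HH$. We have $\nm{g}^2\in\Z$ for all $g\in R$, so $R$ is discrete and has finitely many units. Now Proposition \ref{prop:def} applies. The description of $R^\circ$ follows because all entries of a normalised frieze are polynomials in its quiddity entries.
\end{proof}

\section{Orders in rational quaternion algebras}

We write $(a,b)_\Z$ for the ring with $\Z$-basis $1,\mathrm i,\mathrm j,\mathrm k$, where $\mathrm i^2=a$, $\mathrm j^2=b$ and $\mathrm{ij}=\mathrm k=-\mathrm{ji}$.

\begin{Example}
Let $a,b<0$ and $R=(a,b)_\Z$. The basis is orthogonal, with squared norms $1,|a|,|b|,ab$. So $A(R)$ is spanned by those basis elements whose squared norm is at most $3$. This recovers \cite[Theorem 6.6]{CHJ26}, and it gives more. For $a,b\in\{-2,-3\}$ no quiddity entry has a $\mathrm k$-component, although $R^\circ=R$.
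\end{Example}

The next result covers all Lipschitz rings with $a>0$ or $b>0$. It includes the split algebra $M_2(\Q)$, where frieze entries are required to be invertible in the algebra.

\begin{Corollary}\label{cor:indef}
Every order $R$ in an indefinite quaternion algebra over $\Q$ satisfies $R^\circ=R$.
\end{Corollary}

\begin{proof}
The discriminant $\Delta(y)=(y-\bar y)^2$ is an integral quadratic form of rank $3$ on $R$, and $\Delta(w)>0$ for some $w\in R$. If $\Delta(y)$ is positive and not a square, then $\Z[y]$ is a real quadratic order. It has infinitely many units, so $y\in R^\circ$ by Theorem \ref{thm:subring}(a).

For all but finitely many primes $\ell$, the form $\Delta$ has rank $3$ modulo $\ell$, so some $\Delta(y_0)$ is a non-residue modulo $\ell$. Let $g\in R$. For large $t\in\Z$, both $y_0+\ell tw$ and $y_0+\ell tw+\ell g$ have positive non-square discriminant. Hence $\ell g\in R^\circ$. Using two different primes $\ell$ we get $g\in R^\circ$.
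\end{proof}

\begin{Theorem}\label{thm:ten}
Let $R$ be an order in a definite quaternion algebra $D$ over $\Q$.
\begin{enumerate}
\item[(a)] If $R^\circ$ is commutative, then it is $\Z$ or the quadratic order of discriminant $-3$, $-4$, $-7$, $-8$, $-11$ or $-12$.
\item[(b)] If $R^\circ$ is not commutative, then the reduced discriminant of $R$ is at most $36$, and the discriminant of $D$ is a prime $p\le29$.
\item[(c)] For each prime $p\le29$ there is, up to isomorphism, exactly one maximal order of discriminant $p$ with non-commutative frieze subring. It is equal to its frieze subring.
\end{enumerate}
\end{Theorem}

\begin{proof}
A non-real short element $g$ has discriminant $-d$, where
$$d=\nm{g-\bar g}^2=4\nm{g}^2-(g+\bar g)^2\in\{3,4,7,8,11,12\}.$$
The only proper inclusion of one of these six quadratic orders in another quadratic order is $\Z[\sqrt{-3}]\subset\Z[\frac{1+\sqrt{-3}}2]$. So (a) follows from Theorem \ref{thm:subring}.

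(b) By Theorem \ref{thm:subring}, $R$ contains non-commuting short elements $g,g'$, say with discriminants $-d,-d'$. Let $s$ be the Euclidean inner product of $g-\bar g$ and $g'-\bar g'$. It is an integer with $s\equiv dd'\pmod2$. The order $\Z[g,g']$ has the basis $1,g,g',gg'$. Its reduced discriminant is four times its covolume in $\HH$, namely
$$\delta=(dd'-s^2)/4\le36;$$
this formula is well known, see for instance \cite{Kaneko}. The discriminant of $D$ and the reduced discriminant of $R$ both divide $\delta$. The former is a product of an odd number of distinct primes, so it is $30$ or a prime $p\le31$.

If the discriminant of $D$ is at least $19$, then it equals $\delta$, and $dd'\in\{77,84,88,96,121,132,144\}$. For $\delta\in\{19,23,29,30,31\}$ and $d\le d'$, the only solutions of $4\delta+s^2=dd'$ are
\begin{equation}\label{eq:sol}
(\delta;d,d',|s|)=(19;7,11,1),\ (23;8,12,2),\ (29;11,12,4),\ (30;11,11,1).
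\end{equation}
The last one cannot occur: $3$ splits in $\Q(\sqrt{-11})$, so this field does not embed into an algebra ramified at $3$.

(c) Consider the following data, for which $p=(dd'-s^2)/4$.
$$\begin{array}{c|cccccccccc}
p&2&3&5&7&11&13&17&19&23&29\\\hline
d&3&3&3&4&4&7&7&7&8&11\\
d'&3&4&7&7&11&8&11&11&12&12\\
s&1&0&1&0&0&2&3&1&2&4
\end{array}$$
Choose pure quaternions $G,G'\in\HH$ with squared norms $d,d'$ and inner product $s$. Put $g=(t+G)/2$ and $g'=(t'+G')/2$, where $t,t'\in\{0,1\}$ have the parities of $d,d'$. Then $g$ and $g'$ have integral traces and squared norms in $\{1,2,3\}$, and $g\bar g'$ has the integral trace $(tt'+s)/2$. So $1,g,g',gg'$ span an order of reduced discriminant $p$. It is therefore maximal, and it equals its frieze subring because it is generated by short elements.

It remains to prove uniqueness. For $p=19,23,29$, a maximal order with non-commutative frieze subring equals $\Z[g,g']$ as in (b), and \eqref{eq:sol} determines this ring up to isomorphism. For the other primes, the number of isomorphism classes of maximal orders is at most the class number. By Eichler's formula \cite[Chapter 30]{Voight}, the class number is $1$ for $p=2,3,5,7,13$ and $2$ for $p=11,17$.

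For $p=11,17$ the prime $p$ is inert in $\Q(\sqrt{-3})$, so some maximal order contains a primitive cube root of unity $\zeta$. A short element of this order which does not commute with $\zeta$ would give $\delta\le3\cdot12/4<p$, which is impossible. So this order has a commutative frieze subring, and the order in the table represents the only other class.
\end{proof}

The bound $36$ in (b) is attained by $(-3,-3)_\Z$.

\section{The number of friezes}

Let $f(m)$ be the number of normalised friezes over a set $R$ on the $m$-gon with labelled vertices.

\begin{Proposition}\label{prop:exp}
Let $D$ be a normed division ring, and let $R\subseteq D\setminus\{0\}$ satisfy $Z:=\sum_{g\in R}\exp(-\nm{g})<\infty$. Then $f(m)\le K^m$ for some constant $K$.
\end{Proposition}

\begin{proof}
Since $Z$ is finite, the norms of the elements of $R$ have a positive lower bound. By Theorem \ref{thm:bounds}(b), there is a constant $L$ with $\sum_r\nm{q_r}\le Lm$ for all normalised friezes over $R$. Hence
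$$f(m)\le\sum_{q_0,\ldots,q_{m-1}\in R}\exp\Bigl(Lm-\sum_r\nm{q_r}\Bigr)=\exp(Lm)Z^m.\qedhere$$
\end{proof}

To show that the growth rate exists, we use concatenation, as Hammersley \cite{Ham} did for lattice polygons.

\begin{Theorem}\label{thm:growth}
For a discrete subring $R\subseteq\HH$, the limit $\kappa(R)=\lim_{m\to\infty}f(m)^{1/m}$ exists and is finite. We have $\kappa(R)=4$ if $R^\circ=\Z$, and $\kappa(R)>4$ otherwise.
\end{Theorem}

\begin{proof}
If $R^\circ=\Z$, then $f(m)$ is the Catalan number $C_{m-2}$ for odd $m$ and $2C_{m-2}$ for even $m$, by \cite{CC73,Fontaine}. So $\kappa(R)=4$.

Assume that $R^\circ\ne\Z$. By Theorem \ref{thm:subring} there is a non-real short element $g$, and we may assume that $\Rea g\ge0$. Let $\mathcal T$ be the normalised frieze on a triangle; its path is $(0,1)$. Call a normalised frieze over $R$ {\em one-sided} if $\Rea z_s>0$ for $2\le s\le m-1$. We also admit one formal one-sided frieze with $m=2$ and path $(0)$, which is neutral for $\oplus$. Let $h(m)$ be the number of one-sided friezes on the $m$-gon.
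\smallskip

\noindent{\em Step 1: The limit $\kappa=\lim h(m)^{1/m}$ exists.}
Let $\cE$ be one-sided with path $(z_1,\ldots,z_{m-1})$. Then $\mathcal T\oplus\cE$ is a frieze. By Lemma \ref{lem:paths}(a), its rotation $\cE^\flat$ has the path
$$\bigl(0,\ 1-(1+z_2)^{-1},\ \ldots,\ 1-(1+z_{m-1})^{-1},\ 1\bigr).$$
All points except the first and the last have real part strictly between $0$ and $1$. So if $\cE'$ is one-sided on an $m'$-gon, then $\cE*\cE':=\cE^\flat\oplus\cE'$ is a one-sided frieze on an $(m+m'-1)$-gon. Cutting its path at the point $1$ recovers $\cE$ and $\cE'$. Hence $h(m+m'-1)\ge h(m)h(m')$, and in particular $h(m)\ge1$ for all $m\ge 2$. By Fekete's lemma the limit $\kappa$ exists, and it is finite by Proposition \ref{prop:exp}.
\smallskip

\noindent{\em Step 2: We have $\lim f(m)^{1/m}=\kappa$.}
Let $\cC$ be a normalised frieze over $R$ with $m\ge4$. The boundary entries have the smallest possible norm. So after a rotation, an entry of maximal norm is $c_{0,s}$ with $2\le s\le m-2$. By \eqref{eq:diff} and \eqref{eq:omega},
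$$\nm{z_t-z_s}=\frac{\nm{c_{s,t}}}{\nm{c_{0,s}}\,\nm{c_{0,t}}}\le1\qquad\text{for all }t\ne s.$$
Thus the path lies in the closed ball $B$ of radius $1$ around $z_s\ne0$. As $0\in B$, all points of $B$ have norm at most $2$.

If $\Rea z_s\ge0$, then $B$ contains no negative integer and lies in the half-space $\Rea z\ge-1$. So $\mathcal T\oplus\mathcal T\oplus\cC$ is a one-sided frieze.

If $\Rea z_s<0$, then $B$ contains no positive integer. Let $\mathcal Q$ be the frieze with quiddity sequence $(-2,-1,-2,-1)$; its path is $(0,-1,-2)$. Let $\mathcal W$ be the $\oplus$-sum of $13$ copies of $\mathcal T$, then $3$ copies of $\mathcal B_g$, then $5$ copies of $\mathcal Q$. Translated so as to end at $0$, its path runs in straight lines from $-3-3g$ to $10-3g$, then to $10$, and then through $9,8,\ldots,0$. These points are distinct. The imaginary part of $g$ has norm at least $\sqrt3/2$, and $\Rea g<2$, so only the last point lies in $B$. The first point has smaller real part than all the others and than all points of $B$. So $\mathcal W\oplus\cC$ is a one-sided frieze.

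In both cases the rotated frieze can be recovered from the result. Hence
$$h(m)\le f(m)\le m\bigl(h(m+2)+h(m+c)\bigr)$$
for a constant $c$, and the claim follows.
\smallskip

\noindent{\em Step 3: We have $\kappa>4$.}
The one-sided frieze $\mathcal T\oplus\mathcal B_g$ has a non-real point on its path. Among all one-sided friezes with this property, choose one with the least number $\ell+2$ of vertices. It is not of the form $\cE*\cE'$, since $\cE$ or $\cE'$ would be a smaller example. Therefore the series $\Phi(t)=\sum_{m\ge2}h(m)t^{m-2}$ satisfies
$$\Phi(t)\ge1+t^\ell+t\,\Phi(t)^2$$
coefficient by coefficient. For $0<t<1/\kappa$ the value $\Phi(t)$ is finite, so this quadratic inequality forces $4t(1+t^\ell)\le1$. Letting $t\to1/\kappa$ gives $\kappa\ge4(1+\kappa^{-\ell})>4$.
\end{proof}

\end{document}
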